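\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KneserP}{\textsc{Kneser}}
\newcommand{\SchrijverP}{\textsc{Schrijver}}
\newcommand{\Agree}{\textsc{Agreeable-Set}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\tg}{tag}
\DeclareMathOperator{\tow}{tow}

\begin{document}

\title{{\bf The Parameterized Query Complexity of the Kneser and Agreeable-Set Problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\KneserP$ problem asks for a monochromatic edge in a coloring of the Kneser graph $K(n,k)$ with $\ell = n-2k+1$ colors, one fewer than its chromatic number. Haviv gave two algorithms for it in the black-box model. One runs in time $n^{O(1)} \cdot k^{O(k)}$. The other searches the Schrijver subgraph exhaustively and makes $(n/\ell)^{O(\ell)}$ queries when $\ell \leq k$.

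We prove that both are close to optimal, even among quantum algorithms. For every $\ell$ between an absolute constant and $n/\log n$, the query complexity of the problem is $(n/\ell)^{\Theta(\ell)}$. In particular, the problem is not fixed-parameter tractable with respect to the number of colors. For every $n \geq 3k$, it requires $2^{k/2^{O(\log^* k)}}$ queries, so the best dependence on $k$ of a fixed-parameter algorithm is $2^{k^{1 \pm o(1)}}$.

The same bounds hold for the $\Agree$ problem with $m$ items and $\ell$ agents. It follows that this problem is not fixed-parameter tractable with respect to the number of agents, and that polynomially many queries suffice only if $\ell = O(1)$ or $m-\ell \leq 2^{O(\log^* m)} \cdot \log m$. The hard instances are built from a deterministic form of the interior point algorithms of differential privacy.
\end{abstract}

\section{Introduction}

For integers $n \geq 2k$, the Kneser graph $K(n,k)$ has a vertex for every $k$-subset of $[n]=\{1,\ldots,n\}$ and an edge for every pair of disjoint subsets. Lov\'asz~\cite{Lovasz78} used the Borsuk--Ulam theorem to show that its chromatic number is $n-2k+2$, as Kneser had conjectured. Schrijver~\cite{Schrijver78} then showed that as many colors are needed for the subgraph $S(n,k)$ induced by the sets with no two cyclically consecutive elements.

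Each of these theorems defines a total search problem. In the $\KneserP$ problem, proposed by Deng, Feng, and Kulkarni~\cite{DengFK17}, one has to find a monochromatic edge in a given coloring of $K(n,k)$ with $\ell = n-2k+1$ colors. The $\SchrijverP$ problem is the same task for $S(n,k)$. The graphs can be exponentially large in $n$, so the coloring is supplied by an oracle or by a circuit. With circuits as inputs, the $\SchrijverP$ problem is $\PPA$-complete~\cite{HavivFISC}.

The $\KneserP$ problem also arises in resource allocation. Suppose that $\ell$ agents have monotone utility functions on the subsets of a set of $m > \ell$ items, and call a subset {\em agreeable} if no agent prefers its complement. Manurangsi and Suksompong~\cite{ManurangsiS19} deduced from Lov\'asz's theorem that some agreeable set has at most $\lfloor \frac{m+\ell}{2} \rfloor$ items. Finding one is the $\Agree$ problem. It reduces to the $\KneserP$ problem on $K(m,k)$ with $k = \lceil \frac{m-\ell}{2} \rceil$, where the agents play the role of the colors.

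Both problems thus have two natural parameters, $k$ and $\ell$, and Haviv~\cite{HavivFPT} gave an algorithm for each. For the parameter $k$ he obtained a randomized fixed-parameter algorithm, with running time $n^{O(1)} \cdot k^{O(k)}$. For the parameter $\ell$ he observed that it suffices to query all the vertices of $S(n,k)$, whose number is $(n/\ell)^{O(\ell)}$ when $\ell \leq k$. Accordingly, the $\Agree$ problem can be solved in polynomial time when $m-\ell = O(\frac{\log m}{\log \log m})$ and when $\ell = O(1)$. The latter case is originally due to Goldberg, Hollender, Igarashi, Manurangsi, and Suksompong~\cite{GoldbergHIMS22}.

These results raise the questions of whether the problems are also fixed-parameter tractable with respect to $\ell$, of how small the dependence on $k$ can be, and of whether efficient algorithms exist anywhere between the two extreme regimes. Identifying the tractable regimes of total search problems was put forward as a goal in~\cite{HavivFPT}, and proving query lower bounds for the $\KneserP$ problem was posed as an open problem in~\cite{HavivFISC} (see also~\cite{HavivHyper}). Query lower bounds are known for related continuous problems, such as finding a Brouwer fixed point~\cite{HirschPV89} or a consensus halving~\cite{DeligkasFH22}. The known reductions, however, lead from the $\KneserP$ problem to topological problems, so they do not transfer lower bounds to it.

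\subsection{Our Contribution}

We answer the three questions in the black-box model, up to small factors. All our lower bounds are unconditional and apply to randomized and quantum algorithms that succeed with probability at least $2/3$. Throughout, $k_0$ is a sufficiently large absolute constant, and we do not optimize constants.

Our first theorem determines the query complexity of the $\KneserP$ problem, up to a polynomial, as long as the number of colors is slightly sublinear.

\begin{theorem}\label{thm:few}
Let $k \geq k_0$ and $\ell = n-2k+1$, and suppose that $108 \leq \ell \leq n/\log n$. Then every algorithm for the $\KneserP$ problem on $K(n,k)$ makes at least $(n/\ell)^{\ell/2592}$ queries. Hence, the query complexity of the problem in this range is $(n/\ell)^{\Theta(\ell)}$.
\end{theorem}

The second theorem has no upper restriction on $\ell$. In exchange, its exponent loses a factor that grows more slowly than every fixed iterate of the logarithm.

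\begin{theorem}\label{thm:all}
Let $k \geq k_0$ and $\ell = n-2k+1 \geq 108$, and put $\mu = \min(k,\ell)$. Then every algorithm for the $\KneserP$ problem on $K(n,k)$ makes at least
\[ (2k/\mu)^{\mu/2^{O(\log^* k)}} \]
queries. In particular, $2^{k/2^{O(\log^* k)}}$ queries are needed whenever $n \geq 3k$.
\end{theorem}

We note some consequences and limitations of these theorems.
\begin{itemize}
  \item Theorem~\ref{thm:few} applies to every fixed $\ell \geq 108$. It therefore rules out algorithms with $f(\ell) \cdot n^{O(1)}$ queries, for any function $f$.
  \item By Theorem~\ref{thm:all}, the factor $k^{O(k)}$ in the algorithm of~\cite{HavivFPT} cannot be replaced by $2^{O(k^{1-\eps})}$, or even by $2^{O(k/\log \log k)}$. The optimal factor is thus $2^{k^{1 \pm o(1)}}$. We do not know whether the loss of $2^{O(\log^* k)}$ can be avoided.
  \item A coloring of $K(n,k)$ restricts to a coloring of $S(n,k)$, so both theorems hold for the $\SchrijverP$ problem too.
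  \item The theorems concern colorings given by an oracle. They say nothing about colorings given by small circuits.
\end{itemize}

We obtain the same bounds for the $\Agree$ problem.

\begin{theorem}\label{thm:agree}
Let $m > \ell \geq 108$, suppose that $k = \lceil \frac{m-\ell}{2} \rceil \geq k_0$, and put $\mu = \min(k,\ell)$. Every algorithm for the $\Agree$ problem with $m$ items and $\ell$ agents, even for utilities with values in $\{0,1\}$, makes
\begin{enumerate}
  \item at least $(m/\ell)^{\ell/2592}$ queries if $\ell \leq m/\log m$, in which case the query complexity is $(m/\ell)^{\Theta(\ell)}$, and
  \item at least $(2k/\mu)^{\mu/2^{O(\log^* k)}}$ queries in all cases.
\end{enumerate}
\end{theorem}

It follows that the two polynomial-time regimes of~\cite{HavivFPT} are the only ones, up to a factor of $(\log \log m)^{1+o(1)}$ in the bound on $m-\ell$.

\begin{corollary}\label{cor:dichotomy}
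For every $a>0$ there is a constant $C$ with the following property. If $\ell < m$ and the $\Agree$ problem with $m$ items and $\ell$ agents can be solved with $m^a$ queries, then $\ell \leq C$ or $m-\ell \leq C^{\log^* m} \cdot \log m$.
\end{corollary}

\subsection{Proof Overview of Theorems~\ref{thm:few} and~\ref{thm:all}}

We construct a proper coloring of most of $K(n,k)$ in which an uncolored vertex is hard to find. Put $d = n-2k$, and think of $d$ as much smaller than $n$.

Consider a partition of $[n]$ into blocks, and color a $k$-set by a block of which it contains more than half. Disjoint sets get different colors, and the rule fails only for sets that nearly bisect all the blocks. For a random partition, a fixed set is very unlikely to do so. Of course, an algorithm can learn the partition and then construct such a set. We therefore draw a long sequence $\sigma_1, \ldots, \sigma_T$ of independent partitions. Roughly, a set is colored according to $\sigma_{t+1}$, where $t$ is the last index for which it nearly bisects the blocks of $\sigma_t$. An algorithm that has learned $\sigma_1,\ldots,\sigma_t$ can get information on $\sigma_{t+1}$ but is unlikely to get any on later partitions, so it has to advance through the sequence one step at a time. Hidden sequences of this kind go back to Nemirovski's lower bound for parallel convex optimization~\cite{Nemirovski94}.

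The difficulty is that all $T$ partitions have to share the same few colors. Two disjoint $k$-sets are almost complementary, so they have almost the same imbalance in every partition. Still, they may lie on different sides of the threshold that defines `nearly bisects'. They would then use unrelated partitions and might receive the same color. Moreover, an algorithm can place a set near the thresholds of many known partitions at once.

To handle this, we use a range of thresholds. For a set $A$, let $h_A(t)$ be its smallest imbalance in the partitions $\sigma_t, \ldots, \sigma_T$, measured in units of $2d$ and capped at some value $L$. The function $h_A$ is non-decreasing, and disjoint sets have functions that differ by at most $1$ everywhere. We may color $A$ according to {\em any} index $t$ with $h_A(t)>0$ and $h_A(t-1)<L$. The first condition ensures that $\sigma_t$ supplies a color, and the second that $t$ is at most one step beyond what the algorithm knows. These indices form an interval. We show how to choose an index in it, together with one of very few tags, so that close functions with the same tag get the same index. The color of $A$ consists of its tag and its block.

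The choice of an index is a deterministic analogue of the interior point problem in differential privacy, and our solution adapts the recursion of Beimel, Nissim, and Stemmer~\cite{BeimelNS13} and of Bun, Nissim, Stemmer, and Vadhan~\cite{BunNSV15}. Choosing among the ends and the middle of a heavy dyadic interval follows Kaplan, Ligett, Mansour, Naor, and Stemmer~\cite{KaplanLMNS20}. As in the symmetry breaking of Cole and Vishkin~\cite{ColeV86}, each round reduces the number of indices to its logarithm. Three rounds give Theorem~\ref{thm:few}, and about $\log^* k$ rounds give Theorem~\ref{thm:all}.

\subsection{Outline}

Section~\ref{sec:pre} defines the model and recalls the known upper bounds. Section~\ref{sec:selectors} constructs the rule for choosing indices and tags. Section~\ref{sec:hard} uses it to build and analyze the hard partial colorings. The results on the $\KneserP$ problem are derived in Section~\ref{sec:kneser}, and those on the $\Agree$ problem in Section~\ref{sec:agree}.

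\section{Preliminaries}\label{sec:pre}

Logarithms are to the base $2$, and $\log^* x$ is the number of times the logarithm has to be applied to $x$ to reach a value of at most $1$. We write $\binom{[n]}{k}$ for the family of $k$-subsets of $[n]$ and $\triangle$ for the symmetric difference.

\subsection{Computational Models}

An input is a function $\calO$ from a finite set of queries to binary strings of a fixed length. A classical algorithm evaluates $\calO$ at adaptively chosen points. A quantum algorithm alternates between unitary maps that do not depend on the input and the query map $|y,w\rangle \mapsto |y, w \oplus \calO(y)\rangle$, and it ends with a measurement. We count only the worst-case number of queries, and we require a correct output with probability at least $2/3$ on every input.

\subsection{The Problems}

\begin{definition}
In the $\KneserP$ problem, the input is a coloring $c: \binom{[n]}{k} \rightarrow [n-2k+1]$, where $n \geq 2k$. A query is a $k$-set $A$, and its answer is $c(A)$. A solution is a pair of disjoint $k$-sets of the same color.
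\end{definition}

\begin{definition}
In the $\Agree$ problem with $m$ items and $\ell<m$ agents, the input consists of non-negative functions $u_1,\ldots,u_\ell$ on the subsets of $[m]$ that are monotone under inclusion. A query is a pair $(i,S)$, and its answer is $u_i(S)$. A solution is a set $S \subseteq [m]$ with $|S| \leq \lfloor \frac{m+\ell}{2} \rfloor$ and $u_i(S) \geq u_i([m] \setminus S)$ for all $i \in [\ell]$.
\end{definition}

The upper bounds in Theorems~\ref{thm:few} and~\ref{thm:agree} come from~\cite[Sections~5 and~6]{HavivFPT}. It is shown there that the $\KneserP$ problem can be solved by querying the $\frac{n}{k}\binom{n-k-1}{n-2k}$ vertices of $S(n,k)$. It is also shown that the $\Agree$ problem can be solved with $O(\ell)$ times as many queries, where $n=m$ and $k = \lceil \frac{m-\ell}{2} \rceil$. In both cases $n-2k \leq \ell$. So if $\ell \leq k$, the number of queries is
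\begin{equation}\label{eq:upper}
O(\ell) \cdot \binom{k+\ell}{\ell} \leq (2k/\ell)^{O(\ell)} \leq (n/\ell)^{O(\ell)}.
\end{equation}

\section{Selecting Interior Points of Staircases}\label{sec:selectors}

This section is deterministic and does not involve Kneser graphs.

\begin{definition}
A {\em $(T,L)$-staircase} is a non-decreasing function $h:\{0,\ldots,T\} \rightarrow \{0,\ldots,L\}$ with $h(0)=0$ and $h(T)=L$, where $T$ and $L$ are positive integers. An index $t \in [T]$ is {\em interior} for $h$ if $h(t)>0$ and $h(t-1)<L$. Two staircases $h,h'$ are {\em close} if $|h(t)-h'(t)| \leq 1$ for all $t$.
\end{definition}

\begin{definition}
A {\em $(T,L,J)$-selector} assigns to every $(T,L)$-staircase $h$ an interior index $\idx(h)$ and an element $\tg(h)$ of a fixed set of size $J$, so that for all close staircases $h,h'$,
\[ \tg(h) = \tg(h') \quad \Longrightarrow \quad \idx(h) = \idx(h'). \]
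\end{definition}

\begin{claim}\label{claim:restrict}
If a $(T,L,J)$-selector exists, then so does a $(T',L,J)$-selector for every $T' \in [T]$.
\end{claim}
\begin{proof}
Extend a $(T',L)$-staircase by the value $L$ and apply the given selector. The returned index $t$ satisfies $h(t-1)<L$, so $t \leq T'$.
\end{proof}

When $L$ is as large as $T$, two tags suffice.

\begin{lemma}\label{lemma:base}
For every positive integer $T$ there is a $(T,T,2)$-selector.
\end{lemma}
\begin{proof}
For a $(T,T)$-staircase $h$, put
\[ M(h) = \frac{1}{T}\sum_{t=1}^{T} t \cdot (h(t)-h(t-1)) = T - \frac{1}{T}\sum_{t=1}^{T-1} h(t). \]
Let $\idx(h) = \lfloor M(h) \rfloor$, and let $\tg(h)$ be its parity. By the first expression, $M(h)$ is a weighted average of the indices $t$ with $h(t)>h(t-1)$. Hence $\idx(h)$ lies between the first and the last of these indices, and it is interior. By the second expression, close staircases satisfy $|M(h)-M(h')|<1$. Their indices then differ by at most $1$, and they are equal if they have the same parity.
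\end{proof}

The next lemma increases $T$ exponentially, while $L$ and $J$ grow by constant factors.

\begin{lemma}\label{lemma:step}
If an $(r,L,J)$-selector exists, then so does a $(2^{r-1},5L,3J)$-selector.
\end{lemma}
\begin{proof}
For $0 \leq j \leq r-1$, split $[2^{r-1}]$ into $2^j$ consecutive intervals of equal length, called the intervals of level $j$. The intervals of level $r-1$ are singletons.

Let $h$ be a $(2^{r-1},5L)$-staircase. Define the weight of an interval $\{\alpha+1,\ldots,\beta\}$ as $h(\beta)-h(\alpha)$. Weights are non-negative, and in each level they sum to $5L$. Let $w(j)$ be the largest weight in level $j$, and put $w(r)=0$. Then $w$ is non-increasing and $w(0)=5L$, so
\[ g(j) = \min \Big( L, \Big\lfloor \frac{5L-w(j)}{2} \Big\rfloor \Big), \qquad 0 \leq j \leq r, \]
is an $(r,L)$-staircase. Apply the given selector to $g$, and let $j = \idx(g)$. The inequalities $g(j)>0$ and $g(j-1)<L$ give
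\begin{equation}\label{eq:weights}
w(j) < 5L \qquad \mbox{and} \qquad w(j-1) \geq 3L+1.
\end{equation}
Let $I = \{\alpha+1,\ldots,\beta\}$ be the unique interval of level $j-1$ whose weight is at least $3L+1$. We choose the index of $h$ as follows.
\begin{itemize}
  \item If $j=r$, then $I = \{\beta\}$ and $h(\beta)>h(\beta-1)$. So $\beta$ is interior, and we choose it.
  \item If $j<r$, let $\gamma = (\alpha+\beta)/2$. We have $h(\alpha)<h(\beta)$, and by~\eqref{eq:weights} both $h(\gamma)-h(\alpha)$ and $h(\beta)-h(\gamma)$ are smaller than $5L$. Hence the values $h(\alpha), h(\gamma), h(\beta)$ cannot all lie in $\{0,5L\}$. We choose the first $t \in \{\alpha,\gamma,\beta\}$ with $0<h(t)<5L$. Such a $t$ is positive and interior.
\end{itemize}
The tag of $h$ consists of $\tg(g)$ and of a symbol that records which of the three positions $\alpha,\gamma,\beta$ was chosen. There are $3J$ possible tags.

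Now let $h$ and $h'$ be close staircases with the same tag, and use primes for the objects defined from $h'$. The weights of any interval under $h$ and $h'$ differ by at most $2$. The same then holds for $w$ and $w'$, so $g$ and $g'$ are close. As $\tg(g)=\tg(g')$, we get $j=j'$. If $I \neq I'$, then these disjoint intervals have total weight at least $(3L+1)+(3L-1) > 5L$ under $h$, which is impossible. Thus $I=I'$. The same position is chosen in this interval, so the two indices are equal.
\end{proof}

\begin{corollary}\label{cor:selectors}
For every integer $n \geq 16$ there are $(2^n,L,J)$-selectors with
\begin{enumerate}
  \item $L = 250\lceil \log \log n \rceil$ and $J=54$, and with
  \item $L = 4 \cdot 5^{\log^* n}$ and $J = 2 \cdot 3^{\log^* n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $z \geq 2$ be an integer, and put $\tow_0(z)=z$ and $\tow_{i+1}(z) = 2^{\tow_i(z)}$. Define $T_0 = 2z$ and $T_{i+1} = 2^{T_i-1}$. Since $2^{2x-1} \geq 2 \cdot 2^x$ for $x \geq 2$, induction gives $T_i \geq 2\tow_i(z)$. Apply Lemma~\ref{lemma:base} with $T_0$, then Lemma~\ref{lemma:step} $D$ times, and then Claim~\ref{claim:restrict}. This gives a $(T, 2z \cdot 5^D, 2 \cdot 3^D)$-selector for every $T \leq \tow_D(z)$. For the first item take $z = \lceil \log \log n \rceil$ and $D=3$. For the second take $z=2$ and $D = \log^* n$. In both cases $\tow_D(z) \geq 2^n$.
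\end{proof}

\section{Hard Partial Colorings of Kneser Graphs}\label{sec:hard}

Throughout this section $n > 2k$ and $d = n-2k$. The following notions let us treat the two search problems together.

\begin{definition}
A {\em partial coloring} with $\ell$ colors is a function $\lambda: \binom{[n]}{k} \rightarrow [\ell] \cup \{\bot\}$. A set $A$ is {\em uncolored} if $\lambda(A)=\bot$. The partial coloring is {\em proper} if no two disjoint sets have the same color from $[\ell]$.
\end{definition}

\begin{definition}
A {\em local oracle} is a rule that associates an oracle $\calO_\lambda$ with every partial coloring $\lambda$ and has the following property. For every query $y$ there is a set $S_y \subseteq [n]$, independent of $\lambda$, such that $\calO_\lambda(y)$ is determined by $y$ and by the values of $\lambda$ on the $k$-sets $A$ with $|A \triangle S_y| \leq d$.
\end{definition}

\begin{definition}
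A triple $(n,k,\ell)$ is {\em $Q$-hard} if there is a distribution over proper partial colorings $\lambda$ with $\ell$ colors for which the following holds. If a randomized or quantum algorithm makes fewer than $Q$ queries to a local oracle $\calO_\lambda$ and outputs two $k$-sets, then the probability that at least one of them is uncolored is at most $1/2$.
\end{definition}

Our goal is the following theorem.

\begin{theorem}\label{thm:hard}
Suppose that a $(2^n,L,J)$-selector exists. Let $b$ and $\ell$ be integers with $1 \leq b \leq d$ and $\ell \geq 2Jb$, and suppose that
\[ \rho = \frac{\sqrt{bn}}{2^{12} \cdot dL} \geq 1. \]
Then $(n,k,\ell)$ is $\rho^{b/3}$-hard.
\end{theorem}

\subsection{Random Partitions}

Fix a partition of $[n]$ into groups $I_1,\ldots,I_b$, each of size at least $\lfloor n/b \rfloor \geq \frac{n}{2b}$. A sign vector $\sigma \in \{\pm 1\}^n$ refines it into $2b$ possibly empty {\em blocks}
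\[ B^{\sigma}_{i,\eps} = \{ j \in I_i \mid \sigma(j) = \eps \}, \qquad i \in [b],~\eps \in \{\pm 1\}. \]
For $S \subseteq [n]$, let $x_S \in \{\pm 1\}^n$ be the vector that equals $1$ exactly on $S$. The {\em imbalance} of $S$ with respect to $\sigma$ is
\[ f_\sigma(S) = \sum_{i=1}^{b} \Big| \sum_{j \in I_i} \sigma(j) x_S(j) \Big|. \]
It is immediate that for all $S,S' \subseteq [n]$,
\begin{equation}\label{eq:lipschitz}
f_\sigma([n] \setminus S) = f_\sigma(S) \qquad \mbox{and} \qquad |f_\sigma(S)-f_\sigma(S')| \leq 2|S \triangle S'|.
\end{equation}

\begin{claim}\label{claim:majority}
If a $k$-set $A$ satisfies $f_\sigma(A)>d$, then $|A \cap B^\sigma_{i,\eps}| > \frac{1}{2}|B^\sigma_{i,\eps}|$ for some $i$ and $\eps$.
\end{claim}
\begin{proof}
Let $X_{i,\eps}$ be the sum of the entries of $x_A$ over $B^\sigma_{i,\eps}$. These numbers add up to $2k-n=-d$. If none of them is positive, then
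$f_\sigma(A) = \sum_i |X_{i,1}-X_{i,-1}| \leq \sum_{i,\eps}|X_{i,\eps}| = d$.
\end{proof}

\begin{claim}\label{claim:smallball}
For every fixed $S \subseteq [n]$, a uniformly random $\sigma \in \{\pm 1\}^n$ satisfies
\[ \Pr[f_\sigma(S) \leq 4dL] \leq p, \qquad \mbox{where}~~ p = \Big( \frac{64 \cdot dL}{\sqrt{bn}} \Big)^b = (64\rho)^{-b}. \]
\end{claim}
\begin{proof}
The $b$ inner sums in the definition of $f_\sigma(S)$ are independent. A sum of $N$ independent uniform signs takes any given value with probability at most $\binom{N}{\lfloor N/2 \rfloor}2^{-N} \leq N^{-1/2}$. Hence the vector of inner sums takes any given value with probability at most $(2b/n)^{b/2}$. Put $W=4dL$, and note that $W \geq b$. The number of vectors in $\mathbb{Z}^b$ whose absolute values sum to at most $W$ is at most $2^b\binom{W+b}{b} \leq (4eW/b)^b$. The probability is therefore at most $(4\sqrt{2}e \cdot W/\sqrt{bn})^b$, and $4\sqrt{2}e < 16$.
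\end{proof}

\subsection{The Partial Coloring}

Put $T = \lceil \rho^{b/3} \rceil$. Since $b \leq d$, we have $\rho \leq n/b \leq 2^{n/b}$ and hence $T \leq 2^n$. By Claim~\ref{claim:restrict}, we can fix a $(T,L,J)$-selector. Choose $\sigma_1,\ldots,\sigma_T \in \{\pm 1\}^n$ uniformly and independently, and write $f_t$ for $f_{\sigma_t}$. The value of $\lambda$ on a $k$-set $A$ is defined as follows.
\begin{enumerate}
  \item If $f_T(A) < 2dL$, then $\lambda(A)=\bot$.
  \item Otherwise, let $h_A(0)=0$, and for $t \in [T]$ let
  \begin{equation}\label{eq:staircase}
  h_A(t) = \min \Big( \{L\} \cup \Big\{ \Big\lfloor \frac{f_s(A)}{2d} \Big\rfloor ~\Big|~ t \leq s \leq T \Big\} \Big).
  \end{equation}
  This is a $(T,L)$-staircase.
  \item Let $t = \idx(h_A)$. As $h_A(t)>0$, we have $f_t(A) \geq 2d > d$. By Claim~\ref{claim:majority}, $A$ contains more than half of some block $B^{\sigma_t}_{i,\eps}$. Take the first such pair $(i,\eps)$ in a fixed order, and put $\lambda(A) = (\tg(h_A),i,\eps)$.
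\end{enumerate}
There are $2Jb \leq \ell$ possible triples, and we identify them with distinct elements of $[\ell]$.

\begin{lemma}\label{lemma:proper}
For every choice of $\sigma_1,\ldots,\sigma_T$, the partial coloring $\lambda$ is proper.
\end{lemma}
\begin{proof}
Suppose that disjoint $k$-sets $A$ and $A'$ have the same color $(\tau,i,\eps)$. The set $A'$ is obtained from $[n] \setminus A$ by removing $d$ elements. By~\eqref{eq:lipschitz}, $|f_s(A)-f_s(A')| \leq 2d$ for all $s$, so $h_A$ and $h_{A'}$ are close. Both have the tag $\tau$, so they have the same index $t$. Then each of $A$ and $A'$ contains more than half of $B^{\sigma_t}_{i,\eps}$, contradicting their disjointness.
\end{proof}

The coloring $\lambda$ depends on all the sign vectors. We next approximate it by colorings that depend only on the first few. For $q \in [T]$, say that a set $S \subseteq [n]$ {\em reaches} $q$ if $f_s(S) \leq 4dL$ for some $s$ with $q \leq s \leq T$. For a fixed $S$, this event depends only on $\sigma_q,\ldots,\sigma_T$, and by Claim~\ref{claim:smallball} its probability is at most $Tp$.

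\begin{lemma}\label{lemma:truncate}
For every $q \in [T]$ there is a coloring $\lambda_q:\binom{[n]}{k} \rightarrow [\ell]$, determined by $\sigma_1,\ldots,\sigma_q$, with the following property. For every local oracle and every query $y$, if $S_y$ does not reach $q$ then $\calO_{\lambda_q}(y) = \calO_\lambda(y)$.
\end{lemma}
\begin{proof}
Define $\lambda_q$ as we defined $\lambda$, but omit the first step, and replace the range $t \leq s \leq T$ in~\eqref{eq:staircase} by $t \leq s < q$. The resulting function is determined by $\sigma_1,\ldots,\sigma_{q-1}$ and equals $L$ at every $t \geq q$. It is therefore a $(T,L)$-staircase all of whose interior indices are at most $q$. The third step then uses one of $\sigma_1,\ldots,\sigma_q$, so these vectors determine $\lambda_q$.

Suppose that $S_y$ does not reach $q$, and let $A$ be a $k$-set with $|A \triangle S_y| \leq d$. By~\eqref{eq:lipschitz}, every $s$ with $q \leq s \leq T$ satisfies $f_s(A) > 4dL-2d \geq 2dL$. Hence $\lambda(A) \neq \bot$, and the indices $s \geq q$ do not affect the minimum in~\eqref{eq:staircase}. Thus $\lambda_q(A)=\lambda(A)$ for all such $A$, and the lemma follows from locality.
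\end{proof}

\subsection{Finding an Uncolored Set}

\begin{lemma}\label{lemma:search}
Let a randomized or quantum algorithm make at most $T-1$ queries to a local oracle $\calO_\lambda$ and output two $k$-sets. The probability that at least one of them is uncolored is at most $4T^3p$.
\end{lemma}
\begin{proof}
We may assume that exactly $T-1$ queries are made. We compare the real run of the algorithm with an {\em ideal} run, in which the $q$th query is answered by $\calO_{\lambda_q}$. In the ideal run, everything that precedes the answer to the $q$th query is independent of $\sigma_q,\ldots,\sigma_T$, and the output is independent of $\sigma_T$. Note that whether a fixed set is uncolored in $\lambda$ depends only on $\sigma_T$, and that this has probability at most $p$ by Claim~\ref{claim:smallball}.

Consider first a randomized algorithm, and let $y_q$ be its $q$th query in the ideal run. By independence, $S_{y_q}$ reaches $q$ with probability at most $Tp$, and the ideal output includes an uncolored set with probability at most $2p$. If no $S_{y_q}$ reaches $q$, then the two runs coincide, by Lemma~\ref{lemma:truncate} and induction on $q$. So the real output includes an uncolored set with probability at most $(T-1)Tp+2p \leq 4T^3p$.

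For a quantum algorithm we use the hybrid argument of~\cite{BennettBBV97}, as was done for hidden sequences in~\cite{GargKNS21}. Let $U$ and $U_q$ be the query maps of $\calO_\lambda$ and $\calO_{\lambda_q}$. Let $\psi_q$ be the state of the ideal run just before its $q$th query, and let $\psi$ and $\varphi$ be the final states of the ideal and real runs. Let $\Pi_q$ project onto the basis states whose query $y$ is such that $S_y$ reaches $q$. By Lemma~\ref{lemma:truncate}, $U-U_q = (U-U_q)\Pi_q$. Replacing the ideal queries by real ones, from the last to the first, we get
\[ \|\varphi-\psi\| \leq \sum_{q=1}^{T-1} \|(U-U_q)\psi_q\| \leq 2\sum_{q=1}^{T-1} \|\Pi_q \psi_q\|. \]
Since $\Pi_q$ and $\psi_q$ are independent, $\E\|\Pi_q\psi_q\|^2 \leq Tp$. Let $\Pi$ project onto the basis states whose output includes an uncolored set. Since $\Pi$ and $\psi$ are independent, $\E\|\Pi\psi\|^2 \leq 2p$. Minkowski's inequality now gives
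\[ \big( \E\|\Pi\varphi\|^2 \big)^{1/2} \leq \sqrt{2p} + 2(T-1)\sqrt{Tp} \leq 2T\sqrt{Tp}. \]
The probability in the lemma equals $\E\|\Pi\varphi\|^2$, so it is at most $4T^3p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The partial coloring $\lambda$ is proper by Lemma~\ref{lemma:proper}. An algorithm that makes fewer than $\rho^{b/3}$ queries makes at most $T-1$ of them. As $\rho \geq 1$, we have $T \leq 2\rho^{b/3}$, so the bound of Lemma~\ref{lemma:search} is
$4T^3p \leq 32\rho^b \cdot (64\rho)^{-b} \leq 1/2$.
\end{proof}

\subsection{Choosing the Parameters}

In our applications $n-2k$ equals $\ell$ or $\ell-1$.

\begin{corollary}\label{cor:params}
Let $k \geq k_0$, $\ell \geq 108$, and $\delta \in \{0,1\}$. Put $n = 2k+\ell-\delta$ and $\mu = \min(k,\ell)$.
\begin{enumerate}
  \item If $\ell \leq n/\log n$, then $(n,k,\ell)$ is $(n/\ell)^{\ell/2592}$-hard.
  \item For some integer $2 \leq \ell' \leq \ell$, the triple $(2k+\ell'-\delta,k,\ell')$ is $(2k/\mu)^{\mu/2^{O(\log^* k)}}$-hard.
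\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, use the selector from Corollary~\ref{cor:selectors} with $J=54$ and $L = 250\lceil \log\log n \rceil$. Take $b = \lfloor \ell/108 \rfloor \geq \ell/216$, so that $1 \leq b \leq d \leq \ell$ and $2Jb \leq \ell$. Then
\[ \rho \geq \frac{\sqrt{n/\ell}}{2^{12} \cdot \sqrt{216} \cdot L} \geq (n/\ell)^{1/4}, \]
where the last inequality holds for large $k_0$ because $n/\ell \geq \log n$. The item follows from Theorem~\ref{thm:hard}, as $b/12 \geq \ell/2592$.

For the second item, suppose first that $\mu \leq k/\log k$. Then $\ell = \mu \leq n/\log n$ and $n/\ell \geq 2k/\mu$, so the first item gives the statement with $\ell'=\ell$.

Suppose now that $\mu > k/\log k$. Put $D = \log^*(3k)$, $L = 4 \cdot 5^D$, and $J = 2 \cdot 3^D$, and let
\[ R = 2^{26} \cdot JL^2, \qquad \ell' = \lfloor \mu/R \rfloor, \qquad b = \lfloor \ell'/(2J) \rfloor, \qquad n' = 2k+\ell'-\delta. \]
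Since $JR = 2^{O(\log^* k)}$, for large $k_0$ we have $\ell' \geq 2J$, and hence $b \geq \frac{\ell'}{4J} \geq \frac{\mu}{8JR}$. Also, $1 \leq b \leq n'-2k \leq \ell'$ and $2k \leq n' \leq 3k$. By Corollary~\ref{cor:selectors} and Claim~\ref{claim:restrict}, a $(2^{n'},L,J)$-selector exists. For the triple $(n',k,\ell')$ we get
\[ \rho \geq \frac{\sqrt{2k\ell'/(4J)}}{2^{12} \cdot \ell' L} = \sqrt{\frac{2k}{\ell' R}} \geq \sqrt{\frac{2k}{\mu}} \geq 1. \]
By Theorem~\ref{thm:hard}, this triple is $(2k/\mu)^{b/6}$-hard, and $b/6 \geq \mu/2^{O(\log^* k)}$.
\end{proof}

\section{Lower Bounds for the \texorpdfstring{$\KneserP$}{Kneser} Problem}\label{sec:kneser}

\begin{lemma}\label{lemma:kneser}
Suppose that $(n',k,\ell')$ is $Q$-hard, where $\ell' = n'-2k+1$. Then for every $n \geq n'$, the $\KneserP$ problem on $K(n,k)$ requires at least $Q$ queries.
\end{lemma}
\begin{proof}
Given a partial coloring $\lambda$ of $\binom{[n']}{k}$ with $\ell'$ colors, color $A \in \binom{[n]}{k}$ by
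\[ c(A) = \begin{cases}
\lambda(A) & \mbox{if } A \subseteq [n'] \mbox{ and } \lambda(A) \neq \bot, \\
1 & \mbox{if } A \subseteq [n'] \mbox{ and } \lambda(A) = \bot, \\
\ell' + \max(A) - n' & \mbox{if } A \not\subseteq [n'].
\end{cases} \]
The colors lie in $[n-2k+1]$, and $c$ is a local oracle, with $S_A = A \cap [n']$.

Let $\lambda$ be drawn from the hard distribution. Two sets with the same color larger than $\ell'$ have the same maximum, so both endpoints of a monochromatic edge are contained in $[n']$. As $\lambda$ is proper, at least one of them is uncolored in $\lambda$. Hence an algorithm that makes fewer than $Q$ queries finds a monochromatic edge with probability at most $1/2$ on this distribution, and thus on some input.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:few} and~\ref{thm:all}]
The lower bounds follow from Lemma~\ref{lemma:kneser} and the two items of Corollary~\ref{cor:params} with $\delta=1$. If $n \geq 3k$, then $\mu=k$, which gives the last statement of Theorem~\ref{thm:all}. In the range of Theorem~\ref{thm:few} we have $\ell \leq k$, so the upper bound is given by~\eqref{eq:upper}.
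\end{proof}

\section{The \texorpdfstring{$\Agree$}{Agreeable-Set} Problem}\label{sec:agree}

In the reduction of~\cite[Section~6.3]{HavivFPT}, agent $i$ values a set if it contains a vertex of color $i$. On large sets this is not a local oracle. We therefore modify the reduction, and let every agent value all the sets that are too large to be solutions.

\begin{lemma}\label{lemma:agree}
Suppose that $(n',k,\ell')$ is $Q$-hard, where $n' = 2k+\ell'-\delta$ and $\delta \in \{0,1\}$. Then for every $\ell \geq \ell'$, the $\Agree$ problem with $m = 2k+\ell-\delta$ items and $\ell$ agents requires at least $Q$ queries, even for utilities with values in $\{0,1\}$.
\end{lemma}
\begin{proof}
Note that the size bound of the problem is $\lfloor \frac{m+\ell}{2} \rfloor = m-k$.

Assume first that $\ell=\ell'$, so $m=n'$. For a partial coloring $\lambda$ and for $i \in [\ell]$, put $u_i(S)=1$ if $|S|>m-k$ or if $S$ contains a $k$-set $A$ with $\lambda(A)=i$. Otherwise put $u_i(S)=0$. These functions are monotone. The value $u_i(S)$ depends on $\lambda$ only when $k \leq |S| \leq m-k$, and then every $k$-subset $A$ of $S$ has $|A \triangle S| \leq m-2k$. So the utilities form a local oracle.

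Let $\lambda$ be proper, let $S$ be a solution, and let $A$ consist of the $k$ smallest elements of $[m] \setminus S$. We claim that $A$ is uncolored. If $\lambda(A)=i \in [\ell]$, then $u_i([m] \setminus S)=1$, and hence $u_i(S)=1$. Since $|S| \leq m-k$, the set $S$ contains a $k$-set of color $i$. This set is disjoint from $A$, a contradiction. A solution thus yields an uncolored set with no further queries, so at least $Q$ queries are needed.

For $\ell>\ell'$, add $\ell-\ell'$ items and as many agents. Each new agent is paired with a new item, and has utility $1$ for the sets containing that item and $0$ for the others. The old agents ignore the new items. A solution $S$ must contain all the new items, so $S \cap [n']$ has size at most $n'-k$ and solves the original instance. Every query to the new instance can be answered by at most one query to the original one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
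The definition of $k$ gives $m = 2k+\ell-\delta$ for some $\delta \in \{0,1\}$. The lower bounds follow from Corollary~\ref{cor:params} and Lemma~\ref{lemma:agree}. The upper bound in the first item is~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Let $k$ and $\mu$ be as in Theorem~\ref{thm:agree}, so $m-\ell \leq 2k$. By increasing $C$, we may assume that $\ell \geq 108$, that $k \geq k_0$, and that $m$ is large in terms of $a$.

If $\ell \leq m/\log m$, then the first item of the theorem gives $\ell \cdot \log(m/\ell) \leq 2592a \cdot \log m$. In particular $\ell \leq \sqrt{m}$, so $\log(m/\ell) \geq \frac{1}{2}\log m$, and therefore $\ell \leq 5184a$.

If $\ell > m/\log m$, we use the second item. As $2k/\mu \geq 2$, it gives $\mu \leq 2^{O(\log^* m)} \cdot a \log m$. This is smaller than $\ell$, so $\mu = k$, and the bound on $m-\ell$ follows.
\end{proof}

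\end{document}
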